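\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{The narrow escape problem for an interacting fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the narrow escape problem for a fluid of interacting Brownian particles in the thermodynamic limit, in dimension $d\ge3$. The interactions have finite range and saturate at high density, and are otherwise arbitrary. We prove that the flux through each hole is the capacity of the hole times the thermodynamic pressure of the fluid. The law holds throughout the emptying of the container, at all densities, and across first-order phase transitions. It is unconditional for holes much larger than the interaction range. For holes much smaller than this range it requires that the fluid does not crystallize at the wall, which we verify for all attractive interactions, and we also show that the exit events are locally Poissonian. As a consequence we obtain the limit law of the exit time and exit hole of a given particle. The exit time is in general not exponential.
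\end{abstract}
\maketitle

\section{Introduction}

The \emph{narrow escape problem} asks when, and where, a diffusing particle leaves a container whose wall reflects it everywhere except at a few small holes. It is the basic model of an entropic barrier, and a test case for the kinetic Monte Carlo description of metastable molecular systems. For one Brownian particle, Carillo, Leli\`evre, Normand, Stoltz and Vaes \cite{CLNSV} obtained the exit time and the exit hole in every fixed dimension, with entropy-driven phase transitions among their motivations. The systems behind this motivation consist of many interacting particles. Their configuration space has a dimension that tends to infinity, their relaxation time diverges, and their equilibrium state need not be unique. We solve the problem in this setting for a class of finite-range interactions. The answer is
\[
\text{flux through a hole}=\text{capacity of the hole}\times\text{pressure of the fluid}.
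\]
We describe the model in Section~\ref{s:set} and earlier work in Section~\ref{s:rel}. Section~\ref{s:thermo} introduces the pressure, and Section~\ref{s:test} the test function that measures the flux. The results are stated in Section~\ref{s:res}.

\subsection{Setting}\label{s:set}
Let $\Omega\subset\R^d$, $d\ge3$, be a smooth bounded domain, and let $x^{(1)},\dots,x^{(J)}$ be distinct points of $\partial\Omega$. The unit of length is the range of the interaction, and the container is $\Lambda=L\Omega$. Limits are taken as $L\to\infty$, and $c,C$ denote positive constants independent of $L$.

Let $\Psi_k$ be the flattening chart at $x^{(k)}$ built in \cite[Section~2.2]{CLNSV}. It sends $x^{(k)}$ to $0$ with Jacobian $\Id$, the boundary to a hyperplane, and the normals of the boundary to the normal of this hyperplane. Put $x_k=Lx^{(k)}$ and $r_k(x)=L|\Psi_k(x/L)|$, with $r_k=\infty$ outside the chart. Where $r_k\le cL$, and for $j\le3$,
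\begin{equation}\label{e:r}
|\nabla r_k|^2=1+O\Big(\frac{r_k}L\Big),\quad \Delta r_k=\frac{d-1}{r_k}+O\Big(\frac1L\Big),\quad |\nabla^jr_k|\le Cr_k^{1-j},
\end{equation}
and $\partial_{\mathbf n}r_k=0$ on $\partial\Lambda$, where $\mathbf n$ is the outward normal. The holes are the asymptotic half-balls $K_k=\{x\in\overline\Lambda: r_k(x)\le\eps_k\}$, where $\eps_k=a_k\eps$, the $a_k>0$ are fixed, and $\eps=\eps_L$. We set $D=\Lambda\setminus\bigcup_kK_k$ and consider two regimes:
\[
\textbf{(A)}\quad \eps\to0\ \text{ at any speed};\qquad\qquad
\textbf{(B)}\quad \eps\to\infty\ \text{ and }\ \eps\le L/(\log L)^2 .
\]
Let $\sigma_d$ be half the area of the unit sphere of $\R^d$. The capacities, their proportions, and the time scale of the problem are
\[
\Cp_k=(d-2)\sigma_d\,\eps_k^{d-2},\qquad \Cp=\sum_k\Cp_k,\qquad \pi_k=\frac{\Cp_k}{\Cp},\qquad T=\frac{|\Lambda|}{\Cp}.
\]

For a configuration of points $\omega$, we write $n(E)$ for its number of points in $E$, and $\theta_y\omega$ for its translate by $-y$. The energy is $H(\omega)=\int_{\R^d}\Phi(\theta_y\omega)\,dy$, and the following is assumed throughout.

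\smallskip\noindent\textbf{(S)} \emph{$\Phi(\emptyset)=0$, and $\Phi(\omega)$ depends only on $\omega\cap B(0,1)$. For each $n$, $\Phi$ is a $C^2$ function of the $n$ positions. The modulus of $\Phi$, the Euclidean norm of its gradient and the operator norm of its Hessian are bounded uniformly in $n$.}
\smallskip

Thus $w(x,\omega)=e^{H(\omega)-H(\omega\cup x)}$ depends only on $x$ and $\omega\cap B(x,2)$, and
\begin{equation}\label{e:w}
c\le w\le C,\qquad |\nabla_xw|\le C.
\end{equation}
There is no smallness condition. Here are two examples. In both, (S) follows from the bound $|\nabla u|^2\le Cu$, valid for $0\le u\in C_c^2$.
\begin{itemize}
\item \emph{The smooth Widom--Rowlinson fluid} \cite{WR}: $\Phi=\beta(1-e^{-\sum_iu(x_i)})$, where $0\le u\in C_c^2(B(0,1))$ is even and $u(0)>0$. This is the purely entropic interaction induced by an ideal gas of depletants. It has a first-order liquid--vapour transition for large $\beta$ \cite{GH}.
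\item \emph{Any even pair potential $\phi\in C_c^2(B(0,\frac14))$, switched off at very high density}: $\Phi=\vartheta(\sum_iu(x_i))\,\frac12\sum_{i\ne j}v(x_i)\phi(x_i-x_j)$. Here $v\in C_c^2(B(0,\frac14))$ has integral $1$, the function $0\le u\in C^2_c(B(0,1))$ is at least $1$ on $B(0,\frac12)$, and $\vartheta\in C_c^2(\R)$ equals $1$ on an arbitrarily long interval $[0,M]$. Then $H$ is the pair energy unless $\sum_iu(x_i-y)>M$ for some $y$.
\end{itemize}

We start with $N$ particles, where $N/|\Lambda|\to\rho_0>0$. Their initial law has relative entropy at most $CN$ with respect to the uniform law on $D^N$. This allows equilibrium, and also, for instance, all particles in one half of the container. Particle $i$ follows the reflected diffusion \cite{LS}
\[
dX^i_t=-\nabla_iH(\omega_t)\,dt+\sqrt2\,dW^i_t-\mathbf n(X^i_t)\,dl^i_t
\]
until the first time $\tau_i$ at which it touches a hole, of index $\kappa_i$. It is then removed, so that $\omega_t=\{X^i_t:\tau_i>t\}$. Let $N_k(t)$ be the number of exits through $K_k$ up to time $t$, and let $\hat\rho(\omega)=n(\Lambda)/|\Lambda|$.

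\subsection{Related works}\label{s:rel}
The one-particle problem was put forward in biology by Holcman and Schuss \cite{HS}, and treated rigorously in dimensions two and three in \cite{CF,AKKL}. The approach through quasi-stationary distributions began with \cite{LRS}. It was extended to any dimension in \cite{CLNSV}, to general planar domains in \cite{CLNV}, and to slits and tubes in \cite{Ca}; see \cite{CDN} for diffusions with drift. In these works the dimension is fixed, and the asymptotic results use that the process equilibrates before it escapes. For interacting particles, Agranov and Meerson \cite{AM} computed the probability that no particle escapes, using the non-rigorous macroscopic fluctuation theory. We know of no rigorous narrow escape asymptotics for an interacting fluid in the thermodynamic limit.

The pressure is known to govern the bulk diffusion of interacting Brownian particles through the equation $\partial_t\rho=\Delta P(\rho)$. Varadhan \cite{Va} proved this in dimension one, and Uchiyama \cite{Uc} obtained a conditional result in higher dimensions. These theorems concern macroscopic scales and times of order $L^2$. Here the time $T$ is much longer, and the flux is decided in a vanishing fraction of the volume, which in regime (A) is smaller than one molecule. Longer time scales have been reached for one-dimensional systems in contact with reservoirs \cite{DO,LV}.

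Our proof is a variant of the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}. It also uses Widom's insertion formula for the activity \cite{Wi}, and the classical identifications of the pressure with the virial and with the density at a hard wall \cite{Le,Pr}. We prove the versions that we need. The main new steps are an entropy bound of the order of the capacity in the presence of absorption, and the use of the Sobolev inequality in the position of one added particle. The latter yields local equilibrium at a \emph{prescribed} point, without any spectral gap or mixing assumption.

\subsection{The thermodynamic description of the fluid}\label{s:thermo}
A \emph{Gibbs state} of activity $z$ in an open set $O$ is the law of a locally finite configuration in $O$ such that, for all $F\ge0$,
\begin{equation}\label{e:gnz}
\E\sum_{x\in\omega}F(x,\omega\setminus x)=z\,\E\int_Ow(x,\omega)F(x,\omega)\,dx .
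\end{equation}
By \cite{NZ}, this is equivalent to the Dobrushin--Lanford--Ruelle (DLR) equations. Let $\Xi_O(z)=\sum_n\frac{z^n}{n!}\int_{O^n}e^{-H}$.

\begin{prop}\label{p:P}
The limit $p(z)=\lim|O|^{-1}\log\Xi_O(z)$ exists along the dilates of any parallelepiped and does not depend on its shape. The function $u\mapsto p(e^u)$ is strictly convex, and each $\rho>0$ is one of its subgradients at a unique point $\log z_\rho$. With $z_0=0$, the map $\rho\mapsto z_\rho$ and the \emph{pressure} $P(\rho)=p(z_\rho)$ are continuous and nondecreasing, and $c\rho\le P(\rho)\le C\rho$.
\end{prop}

At a first-order transition, $P$ is constant on an interval of densities. By \eqref{e:gnz}, a Gibbs state has particle density $z\,\E w(x,\omega)$ at $x$. In regime (A) we need the following condition on the density at the wall.

\smallskip\noindent\textbf{(W)} \emph{For each $k$ and each $z\le z_{\rho_0}$, every Gibbs state of activity $z$ in the half-space $\{x\cdot\mathbf n(x^{(k)})<0\}$ satisfies $z\,\E w(0,\omega)=p(z)$.}

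\begin{prop}\label{p:W}
Condition \textup{(W)} holds if these Gibbs states are invariant under translations parallel to the wall. It holds for every $\rho_0$ if the interaction is attractive, that is, if $w(x,\omega)$ is nondecreasing in $\omega$.
\end{prop}

Thus (W) can fail only if the fluid breaks the translation symmetry of the wall. The first case covers uniqueness of the Gibbs state, which holds at low density by disagreement percolation \cite{HH}. The second covers the smooth Widom--Rowlinson fluid at all densities. Both propositions are proved in Appendix~\ref{a:eq}.

\subsection{A test function to measure the flux}\label{s:test}
We use a truncated form of the singular part of the quasi-mode of \cite{CLNSV}. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $\chi'<0$ on $(1,2)$. Let $\delta=\sqrt\eps$ in regime (A), and $\delta=R\eps$ with $R=(\log\eps)^{3/2}$ in regime (B). Fix $k$. For $\eps_k/2\le s\le\delta$, define on $\R^d$
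\[
\psi_s(x)=\int_{r_k(x)}^\infty u^{1-d}\big(\chi(u/\delta)-\chi(u/s)\big)\,du\ge0,\qquad
\eta_s=-\frac{\chi'(r_k/s)}{s\,r_k^{d-1}}\ge0 .
\]
The derivatives of $\psi_s$ are supported in $\{s\le r_k\le2\delta\}$, and $\partial_{\mathbf n}\psi_s=0$ on $\partial\Lambda$. By \eqref{e:r},
\begin{equation}\label{e:psi}
\Delta\psi_s=\eta_\delta-\eta_s+O(r_k^{1-d}/L),\qquad |\nabla^j\psi_s|\le Cr_k^{2-d-j},\qquad \int_\Lambda\eta_\delta\to\sigma_d .
\end{equation}
We write $\psi=\psi_{\eps_k/2}$. On $\{r_k=\eps_k\}$ it takes a constant value $\psi^*=(1+o(1))\sigma_d/\Cp_k$. Set
\[
\langle\omega,\psi\rangle=\sum_{x\in\omega}\psi(x),\qquad \A\psi(\omega)=\sum_i\big(\Delta\psi(x_i)-\nabla_iH(\omega)\cdot\nabla\psi(x_i)\big).
\]
It\^o's formula gives
\begin{equation}\label{e:ito}
\psi^*N_k(t)+\langle\omega_t,\psi\rangle-\langle\omega_0,\psi\rangle=\int_0^t\A\psi(\omega_u)\,du+\mathcal M_t,
\end{equation}
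where $\mathcal M$ is a martingale with bracket $2\int_0^t\langle\omega_u,|\nabla\psi|^2\rangle du$. We shall show that $\A\psi$ can be replaced by $\sigma_dP(\hat\rho)$. The reason differs in the two regimes. In (A) the forces are negligible at the scale of the hole, and $\A\psi$ measures the density at the wall. In (B) it measures the stress in the fluid.

\subsection{Contribution and outline of the paper}\label{s:res}
Let $\rho(t)$ be the solution of
\begin{equation}\label{e:ode}
\rho'(t)=-P(\rho(t)),\qquad\rho(0)=\rho_0 .
\end{equation}
By Proposition~\ref{p:P} and separation of variables, it is unique, positive, and tends to $0$.

\begin{thm}\label{t:main}
Consider regime \textup{(B)}, or regime \textup{(A)} under \textup{(W)}. For every $k$ and $t_0>0$,
\[
\sup_{t\le t_0}\Big|\frac{N_k(tT)}{|\Lambda|}-\pi_k\big(\rho_0-\rho(t)\big)\Big|\longrightarrow0\qquad\text{in probability.}
\]
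\end{thm}

In the original time units, the flux through $K_k$ is therefore $\Cp_k\,P(\rho)$.

\begin{cor}\label{c:one}
If in addition the initial law is exchangeable, then
\[
\PP(\tau_1>tT,\ \kappa_1=k)\longrightarrow\pi_k\,\frac{\rho(t)}{\rho_0},
\]
and any fixed number of the pairs $(\tau_i/T,\kappa_i)$ are asymptotically independent.
\end{cor}

\begin{rema}
For $\Phi=0$ we have $P(\rho)=\rho$, and we recover the exponential law with the leading-order rate and exit probabilities of \cite{CLNSV}. In general the exit hole remains independent of the exit time, and its law ignores the interaction. The exit time, however, is exponential only if $P$ is linear on $[0,\rho_0]$, and its law determines the equation of state on this interval. In a region of phase coexistence the container empties at a constant speed.
\end{rema}

The second theorem justifies the kinetic Monte Carlo description at the level of individual exits.

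\begin{thm}\label{t:poisson}
Consider regime \textup{(A)} under \textup{(W)}. Let $s$ be uniform on $[0,t_0]$ and independent of the particles. Jointly with $s$, the point process
\[
\big\{\big(\Cp\,(\tau_i-sT),\kappa_i\big):\tau_i>sT\big\}
\]
converges in law to a process which, given $s$, is Poisson on $(0,\infty)\times\{1,\dots,J\}$ with intensity $\pi_kP(\rho(s))\,du$.
\end{thm}

\begin{rema}
The time $1/\Cp$ between two exits may be far shorter than $L^2$, so the system need not equilibrate globally between exits. We do not treat $d=2$, holes comparable to the interaction range, hard cores, or pair potentials without a high-density cutoff. Unlike \cite{CLNSV}, we give no rate of convergence.
\end{rema}

Section~\ref{s:le} establishes local equilibrium. Section~\ref{s:proof} evaluates $\A\psi$ and proves the results above. Appendix~\ref{a:eq} contains the equilibrium statements, and Appendix~\ref{a:fk} the entropy bound.

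\section{Local equilibrium of the time-averaged law}\label{s:le}

\subsection{A bound on the Fisher information}
Let $h=c_0\min(\eps,1)$ and $\zeta=\min(1,1/\eps)$. Define $\alpha=0$ on the holes,
\[
\alpha=1-\big(1-(r_k-\eps_k)/h\big)^2\quad\text{on the \emph{layers} }\{\eps_k<r_k<\eps_k+h\},
\]
and $\alpha=1$ on the remaining part $D'$ of $\Lambda$. In the layers, $\Delta\alpha\le-h^{-2}+C/(h\eps)$ and $|\nabla\alpha|\le C/h$. For $c_0$ small, \eqref{e:w} therefore gives
\begin{equation}\label{e:alpha}
\dv_x(w\nabla\alpha)\le0\ \text{ in }D,\qquad\partial_{\mathbf n}\alpha=0\ \text{ on }\partial\Lambda,\qquad\zeta\int_{\Lambda\cap\partial K_k}|\nabla\alpha|\le C\eps^{d-2}.
\end{equation}
Let $m$ be the probability measure on configurations of at most $N$ points in $D$ whose $n$-point part is proportional to $\frac{\zeta^n}{n!}\prod_i\alpha(x_i)\,e^{-H}dx$, with a constant independent of $n$. For a probability measure $\nu=fm$, set
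\[
I(\nu)=\int\sum_i|\nabla_i\sqrt f|^2\,dm,
\]
with $I(\nu)=\infty$ if $\nu\not\ll m$ or if $\sqrt f\notin H^1_{\rm loc}$. This Fisher information is summed over all particles, and is not divided by the volume.

\begin{prop}\label{p:fisher}
Fix $t,\gamma,C_1>0$, and split $[0,tT]$ into at most $C_1|\Lambda|$ deterministic intervals. Let $\Theta$ be a union of some of them, chosen as an arbitrary measurable function of the trajectory, with $\E|\Theta|\ge\gamma T$. Then $\nu=\E\int_\Theta\delta_{\omega_u}du\big/\E|\Theta|$ satisfies
\begin{equation}\label{e:I}
I(\nu)\le C\eps^{d-2}\log(e+\eps).
\end{equation}
\end{prop}

The proof is in Appendix~\ref{a:fk}. We call such a sequence $\nu=\nu_L$ \emph{admissible}, and write $I=I(\nu)$. The measure obtained for $\Theta=[0,tT]$ is denoted by $\bar\nu$, so that $\nu\le C\bar\nu$. By \eqref{e:I}, $I=o(\delta^{d-2})$ and $I=o(L^{d-2})$ in both regimes, and $I\to0$ in regime (A).

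\subsection{Adding one particle}
Let $\nu=fm$ be admissible, and extend $f$ by $0$ to configurations of $N+1$ points. Set
\[
g(x,\omega)=\sqrt{\zeta f(\omega\cup x)},\qquad\bar g(\omega)^2=\frac1{|D'|}\int_{D'}g(x,\omega)^2dx .
\]
By the definition of $m$,
\begin{equation}\label{e:camp}
\E_\nu\sum_{x\in\omega}F(x,\omega\setminus x)=\int\!\!\int_DF\alpha wg^2\,dx\,dm,\qquad I=\int\!\!\int_D\alpha w|\nabla_xg|^2\,dx\,dm .
\end{equation}
In particular $\int\bar g^2dm\le CN/|D'|\le C$.

\begin{lem}\label{l:sob}
For $E\subset D'$ of positive measure and $\iota=|E|^{2/d-1}I$,
\begin{equation}\label{e:sob}
\frac1{|E|}\int\!\!\int_E|g^2-\bar g^2|\,dx\,dm\le C(\iota+\sqrt\iota),\qquad\E_\nu n(E)\le C\big(|E|+|E|^{2/d}I\big).
\end{equation}
Moreover, for $\eps_k\le s\le cL$,
\begin{equation}\label{e:ball}
\E_\nu n(\{r_k\le s\})\le C(s^d+s^2I).
\end{equation}
\end{lem}

\begin{proof}
Let $2^*=2d/(d-2)$. The inequality $\|u-\text{mean}(u)\|_{L^{2^*}}\le C\|\nabla u\|_{L^2}$ is invariant under dilations, so it holds on $\Lambda$ uniformly in $L$. It also holds on $D'$. Indeed, in the chart one can extend a function from the half-annulus $\{\eps_k+h<r_k<2(\eps_k+h)\}$ to the half-ball inside it, with comparable Dirichlet energy.

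The difference between $\bar g$ and the mean of $g(\cdot,\omega)$ is at most the standard deviation of $g(\cdot,\omega)$ on $D'$. Hence $\|g-\bar g\|_{L^{2^*}(D')}\le C\|\nabla_xg\|_{L^2(D')}$ for almost every $\omega$. By H\"older's inequality, \eqref{e:w} and \eqref{e:camp},
\[
\int\!\!\int_E|g-\bar g|^2\,dx\,dm\le C|E|^{2/d}I .
\]
The Cauchy--Schwarz inequality and \eqref{e:camp} then give \eqref{e:sob}.

For \eqref{e:ball} it remains to count the points of the layer. Along a ray of the chart $\alpha$ is nondecreasing. So for $\eps_k<u<\eps_k+h<u'<\eps_k+2h$,
\[
\alpha(u)g(u)^2\le2g(u')^2+4h\int_u^{u'}\alpha\,|g'|^2 .
\]
After integration, the mean number of points in the layer is at most $C\,\E_\nu n(\{\eps_k+h<r_k<\eps_k+2h\})+Ch^2I$. We conclude with \eqref{e:sob}.
\end{proof}

By \eqref{e:sob}, adding a particle at a given place is nearly the same as adding it at a uniformly chosen place. The latter operation is described by Widom's empirical activity
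\[
Z(\omega)=\frac1{|D'|}\sum_{x\in\omega\cap D'}\frac1{w(x,\omega\setminus x)}\le C .
\]

\begin{lem}\label{l:widom}
Let $E$ be a ball of fixed radius, and let $F$ be a function of $(\hat\rho,Z,\omega\cap E)$ which is bounded by $1$ and $1$-Lipschitz in its first two arguments. Then $\int F\bar g^2dm=\E_\nu[ZF]+o(1)$, uniformly in $F$ and in the centre of $E$.
\end{lem}

\begin{proof}
By \eqref{e:camp},
\[
\int F\bar g^2dm=\E_\nu\Big[\frac1{|D'|}\sum_{x\in\omega\cap D'}\frac{F(\omega\setminus x)}{w(x,\omega\setminus x)}\Big],
\]
and we must replace $F(\omega\setminus x)$ by $F(\omega)$. The points $x\in E$ contribute at most $C\E_\nu n(E)/|D'|$, which tends to $0$ by Lemma~\ref{l:sob}. Removing $x$ changes $\hat\rho$ and $Z$ by at most $Cn(B(x,2))/|D'|$. It thus suffices to show that few particles have many neighbours. The average of $n(B(x,2))$ over $x\in D'$ is at most $C$ for every configuration. So \eqref{e:camp}, \eqref{e:sob} with $E=D'$, and Markov's inequality give
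\[
\frac1{|D'|}\E_\nu\#\{x\in\omega\cap D':n(B(x,2))>j\}\le\frac Cj+o(1).
\]
Let $L\to\infty$, then $j\to\infty$.
\end{proof}

\subsection{The local Gibbs property}
We observe $\omega\sim\nu$ from an independent point $y$, chosen in one of three ways:
\begin{enumerate}
\item[(i)] $y$ is uniform on $D'$;
\item[(ii)] in regime (B), $y$ has density proportional to $\eta_\delta$ on $\Lambda$;
\item[(iii)] in regime (A), $y=x_k$.
\end{enumerate}
Configurations carry the vague topology.

\begin{prop}\label{p:gibbs}
For each bounded set $U$, $\lim_{j\to\infty}\limsup_L\E[n(y+U)\mathbf 1_{n(y+U)>j}]=0$. In particular $(\hat\rho,Z,\theta_y\omega)$ is tight. Every limit $(\rho,z,\xi)$ satisfies $z=z_\rho$. Given $\rho$, the law of $\xi$ is a Gibbs state of activity $z_\rho$. It is a translation-invariant state in $\R^d$ in cases \textup{(i)} and \textup{(ii)}, and a state in the tangent half-space in case \textup{(iii)}.
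\end{prop}

\begin{proof}
We may take for $U$ a ball centred at $0$. By \eqref{e:ball}, the mean number of points of $y+U$ lying in the layers tends to $0$. Apply \eqref{e:sob} to the set $E$ of points of $D'$ that $y+U$ can cover. Its volume is of order $L^d$, $\delta^d$ or $1$ in the three cases, so $\iota\to0$. In cases (i) and (ii) the density of $y$ is at most $C/|E|$. Hence, for bounded $F$ vanishing when $x\notin y+U$,
\begin{equation}\label{e:agnz}
\E\sum_{x\in\omega}F(y,x,\omega\setminus x)=\E_y\int\!\!\int_{D'}Fw\bar g^2\,dx\,dm+o(1)\sup|F| .
\end{equation}
Taking $F=\mathbf 1_{x\in y+U}$ shows that $\E n(y+U)\le C$. Multiplying this $F$ by $\mathbf 1_{n(y+U)\ge j}$ and using Lemma~\ref{l:widom} gives
\[
\E[n(y+U)\mathbf 1_{n(y+U)>j}]\le C\,\PP(n(y+U)\ge j)+o(1)\le C/j+o(1).
\]

Now take $F=F_0(x-y,\theta_y\omega,\hat\rho,Z)$. Here $F_0$ is bounded, continuous, local in the configuration, Lipschitz in its last two arguments, and compactly supported in its first argument within the limiting domain. On the left of \eqref{e:agnz}, $\hat\rho$ and $Z$ may be evaluated at $\omega$ instead of $\omega\setminus x$, by the bound just proved. On the right we use Lemma~\ref{l:widom}. In the limit,
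\[
\E\sum_{x\in\xi}F_0(x,\xi\setminus x,\rho,z)=\E\Big[z\int w(x,\xi)F_0(x,\xi,\rho,z)\,dx\Big].
\]
In case (iii), $\xi$ has no point on the boundary hyperplane, by Lemma~\ref{l:sob} applied to thin slabs. Therefore \eqref{e:gnz} holds conditionally on $(\rho,z)$. In cases (i) and (ii), a fixed shift changes the law of $y$ by $o(1)$ in total variation, so the conditional law is translation invariant.

In case (i), the average of $n(y+U)$ over $y$ is $|U|\hat\rho$, up to the contribution of the points near $\partial D'$ or in the layers. This contribution is $o(1)$ in mean by Lemma~\ref{l:sob}. So the conditional law of $\xi$ has intensity $\rho$. If $z=0$, this forces $\rho=0$. If $z>0$, Lemma~\ref{l:cube} shows that $\rho$ is a subgradient of $u\mapsto p(e^u)$ at $\log z$. Thus $z=z_\rho$. The law of $(\hat\rho,Z)$ does not depend on the choice of $y$, so this holds in all three cases.
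\end{proof}

\section{Analysis of the test function and proof of the main results}\label{s:proof}

The following statement is proved in Sections~\ref{s:small} and~\ref{s:large}.

\begin{prop}\label{p:flux}
Under the assumptions of Theorem~\ref{t:main}, every admissible sequence satisfies $\E_\nu[\A\psi-\sigma_dP(\hat\rho)]\to0$. In regime \textup{(A)}, also $\E_\nu[\langle\omega,\eta_\delta\rangle-\sigma_dP(\hat\rho)]\to0$.
\end{prop}

\subsection{Small holes}\label{s:small}
Consider regime (A). The forces are bounded, and $\eta_{\eps_k/2}$ vanishes on $D$. By \eqref{e:psi}, and \eqref{e:ball} on dyadic shells,
\begin{equation}\label{e:errA}
\E_\nu\sum_i\big|\Delta\psi(x_i)-\nabla_iH\cdot\nabla\psi(x_i)-\eta_\delta(x_i)\big|\le C\delta\,(1+\eps^{2-d}I)\to0 .
\end{equation}
Apply \eqref{e:sob} to $E=\{\delta\le r_k\le2\delta\}\cap\Lambda$, where $\eta_\delta\le C\delta^{-d}$ and $w(x,\omega)=w(x_k,\omega)+O(\delta)$. With Lemma~\ref{l:widom} we obtain
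\[
\E_\nu\langle\omega,\eta_\delta\rangle=\sigma_d\int w(x_k,\omega)\bar g^2dm+o(1)=\sigma_d\,\E_\nu[Zw(x_k,\omega)]+o(1).
\]
Along a convergent subsequence, Proposition~\ref{p:gibbs}(iii) and (W) show that the last expectation tends to $\E[z_\rho w(0,\xi)]=\E P(\rho)$. This proves Proposition~\ref{p:flux} in regime (A).

\subsection{Large holes}\label{s:large}
Define the \emph{interaction stress} $S(\omega)$ by its pairing with matrices $A$:
\[
S(\omega):A=-\Phi(\omega)\tr A-\sum_i\nabla_i\Phi(\omega)\cdot Ax_i .
\]
Write $S_y=S(\theta_y\omega)$ and $n_y=n(B(y,1))$. By (S), $|S_y|\le C\sqrt{n_y}$. For a compactly supported $C^2$ vector field $v$,
\begin{equation}\label{e:vir}
-\sum_i\nabla_iH\cdot v(x_i)=\int S_y:\nabla v(y)\,dy+O\Big(\int\sqrt{n_y}\sup_{B(y,1)}|\nabla^2v|\,dy\Big).
\end{equation}
To see this, write $\nabla_iH=\int\nabla_i\Phi(\theta_y\omega)dy$ and expand $v(x_i)$ at $y$. The term of order zero is integrated by parts, using $\sum_i\nabla_i\Phi(\theta_y\omega)=-\nabla_y[\Phi(\theta_y\omega)]$. Taylor's formula and (S) also give, for $\|tA\|\le\frac12$ and $A$ fixed,
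\begin{equation}\label{e:tay}
\det(\Id+tA)\,\Phi((\Id+tA)\omega)-\Phi(\omega)=-t\,S(\omega):A+O\big(t^2n(B(0,2))\big).
\end{equation}

Consider now regime (B), and set
\[
b=1+\sup_{s\le10\delta}s^{-d}\,\E_{\bar\nu}\,n(\{r_k\le s\}).
\]
If $E\subset\{s\le r_k\le2s\}$ with $\eps_k/4\le s\le3\delta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:shell}
s^{-d}\,\E_\nu\int_E\sqrt{n_y}\,dy\le C\big(b\,|E|/s^d\big)^{1/2}.
\end{equation}
There are $O(\log R)$ dyadic shells in this range. The estimate \eqref{e:ball} only yields $b\le C\log\eps$, and we first improve on it.

\begin{lem}\label{l:b}
$b\le C(\log R)^2$.
\end{lem}

\begin{proof}
Let $\eps_k/2\le s\le\delta$, and take expectations in It\^o's formula for $\psi_s$. Since $0\le\psi_s\le C\eps^{2-d}$,
\[
tT\,\E_{\bar\nu}\A\psi_s\ge-\E\langle\omega_0,\psi_s\rangle\ge-CT .
\]
Expand $\A\psi_s$ with \eqref{e:psi} and \eqref{e:vir}. Then \eqref{e:shell}, and the bound $\E_{\bar\nu}\langle\omega,\eta_\delta\rangle\le C$ from \eqref{e:ball}, give
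\[
\E_{\bar\nu}\langle\omega,\eta_s\rangle\le C\big(1+\sqrt b\,\log R+b\,\delta/L\big).
\]
We have $\eta_s\ge cs^{-d}$ on $\{\frac54s\le r_k\le\frac74s\}$, and a geometric sequence of such shells covers $\{\eps_k\le r_k\le\delta\}$. Radii between $\delta$ and $10\delta$ are controlled by \eqref{e:ball}. Hence $b$ is bounded by the same right-hand side, with a larger $C$. Since $\delta/L\to0$, the lemma follows.
\end{proof}

The next lemma says that the fluid carries almost no shear stress, whatever its density or phase. The map in its proof is the one behind the Lees--Edwards boundary conditions \cite{LE}.

\begin{lem}\label{l:shear}
Let $e,e'$ be orthonormal and $Ax=(e'\cdot x)e$. Let $Q\subset D'$ be a cube of side $\ell\ge4$ having $e,e'$ among its axes, and let $Q^+$ be its $1$-neighbourhood. Let $I_Q$ be the part of $I$ coming from the particles in $Q$. Then
\[
\Big|\E_\nu\int_QS_y:A\,dy\Big|\le e^{C\ell^d}I_Q+C\ell^{-1/2}\big(\ell^d+\E_\nu n(Q^+)\big).
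\]
\end{lem}

\begin{proof}
Condition on $n=n(Q)$ and on $\omega\setminus Q$. Under $m$, the conditional law $\mu$ is proportional to $e^{-H}dx$ on $Q^n$. By (S), $H$ oscillates by at most $C\ell^d$ on $Q^n$. The uniform law on $Q^n$ satisfies a logarithmic Sobolev inequality with constant $C\ell^2$, for every $n$. A perturbation of the potential multiplies this constant by at most the exponential of its oscillation \cite{HoSt}. So the mean conditional entropy of $\nu$ relative to $\mu$ is at most $e^{C\ell^d}I_Q$.

Let $t=\pm\ell^{-1/2}$. In coordinates based at a corner of $Q$, let $\mathcal Tx=x+tAx$ modulo $\ell e$ for $x\in Q$, and $\mathcal Tx=x$ otherwise. This is a volume-preserving bijection of $Q$. Thus $\E_\mu e^{H(\omega)-H(\mathcal T\omega)}=1$, and the entropy inequality gives
\begin{equation}\label{e:sh}
\E_\nu[H(\omega)-H(\mathcal T\omega)]\le e^{C\ell^d}I_Q .
\end{equation}
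Let $Q^\circ$ be the set of $y$ such that $B(y,2)\subset Q$ and $\mathcal T$ is affine on $B(y,2)$. Then $|Q^+\setminus Q^\circ|\le C\ell^{d-1}$. For $y\in Q^\circ$, we have $\Phi(\theta_{\mathcal Ty}\mathcal T\omega)=\Phi((\Id+tA)\theta_y\omega)$. Change variables by $\mathcal T$ in the integral defining $H(\mathcal T\omega)$, and use \eqref{e:tay} and the boundedness of $\Phi$:
\[
H(\omega)-H(\mathcal T\omega)=t\int_{Q^\circ}S_y:A\,dy+O\big(\ell^{d-1}+t^2n(Q)\big).
\]
Finally, $\int_{Q\setminus Q^\circ}|S_y|\,dy\le C(\ell^{d-1}n(Q^+))^{1/2}\le C\ell^{-1/2}(\ell^d+n(Q^+))$. Insert this in \eqref{e:sh}, divide by $|t|$, and use both signs of $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:flux} in regime \textup{(B)}]
By \eqref{e:psi} and \eqref{e:vir},
\begin{equation}\label{e:split}
\E_\nu\A\psi=\E_\nu\Big[\langle\omega,\eta_\delta\rangle+\frac1d\int\eta_\delta\tr S_y\,dy\Big]+\E_\nu\int S_y:\Big(\nabla^2\psi-\frac{\Delta\psi}d\Id\Big)dy+o(1).
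\end{equation}
Let us list the errors. The terms $O(r_k^{1-d}/L)$ contribute $O(b\delta/L)$. The remainder in \eqref{e:vir} contributes $O(\sqrt b/\eps)$. The function $\eta_{\eps_k/2}$ meets $S_y$ only within a bounded distance of $\{r_k=\eps_k\}$, and contributes $O(\sqrt{b/\eps})$ by \eqref{e:shell}. All three vanish by Lemma~\ref{l:b} and the condition $\eps\le L/(\log L)^2$.

\emph{The traceless part.} Traceless matrices have a basis $(A_j)$ made of matrices as in Lemma~\ref{l:shear}. Write the traceless part of $\nabla^2\psi$ as $\sum_j\phi_jA_j$, so that $|\phi_j|\le Cr_k^{-d}$ and $|\nabla \phi_j|\le Cr_k^{-d-1}$. Let $\ell=(\log\eps)^{1/(2d)}$, and let $Q_j$ be a cube of side $\ell$, centred at $0$ and adapted to $A_j$. In $\int \phi_j\,S_y:A_j\,dy$, replace $S_y$ by its average over $y+Q_j$. By \eqref{e:shell}, this costs $O(\ell\sqrt b/\eps)$.

If $y+Q_j\not\subset D'$ and this average is not zero, then $y$ is within $C\ell$ of $\partial D$. Such points fill a fraction $O(\ell/s)$ of the shell of radius $s$, so they contribute $O(\sqrt{b\ell/\eps})$. For the other points we use Lemma~\ref{l:shear} and the bound $\int\ell^{-d}I_{y+Q_j}\,dy\le I$. Their contribution is at most
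\[
C\eps^{-d}e^{C\ell^d}I+C\ell^{-1/2}\,b\log R\le C\eps^{-2}e^{C\sqrt{\log\eps}}\log\eps+C\frac{(\log\log\eps)^3}{(\log\eps)^{1/(4d)}}\longrightarrow0 .
\]

\emph{The trace part.} The function $\eta_\delta$ varies on the scale $\delta\to\infty$. A bounded neighbourhood of the wall is negligible, by \eqref{e:sob} and \eqref{e:shell}. Hence the first term of \eqref{e:split} equals
\[
\sigma_d\,\E\Big[n(y+[0,1]^d)+\frac1d\tr S_y\Big]+o(1),
\]
with $y$ as in case (ii) of Proposition~\ref{p:gibbs}. That proposition allows us to pass to the limit along subsequences. For a translation-invariant Gibbs state of activity $z_\rho$, Lemma~\ref{l:cube} shows that the bracket has mean $p(z_\rho)=P(\rho)$. This completes the proof.
\end{proof}

\subsection{Exit time and exit hole distribution}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $t>0$ and let $V=\A\psi-\sigma_dP(\hat\rho)$. We claim that $T^{-1}\int_0^{tT}V(\omega_u)\,du\to0$ in probability. Otherwise, along a subsequence and for one choice of sign, the event $\{\pm T^{-1}\int_0^{tT}V>\gamma\}$ has probability at least $\gamma$, for some $\gamma>0$. Take $\Theta=[0,tT]$ on this event and $\Theta=\emptyset$ elsewhere. The resulting sequence is admissible and has $\pm\E_\nu V\ge\gamma/t$. This contradicts Proposition~\ref{p:flux}.

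We now divide \eqref{e:ito} by $T$ and bound the other terms. By \eqref{e:ball} on dyadic shells,
\[
\E(\mathcal M_{tT}/T)^2\le\frac CT\big(\eps^{2-d}+\eps^{4-2d}I\big)\le\frac{C\log(e+\eps)}{|\Lambda|}\to0 .
\]
Next, $\langle\omega,\psi\rangle/T\le Cn(\{r_k\le2\delta\})/|\Lambda|$. Under $\bar\nu$, this tends to $0$ in mean by \eqref{e:ball}. It also does at time $0$, by the entropy inequality, because $\{r_k\le2\delta\}$ is a vanishing fraction of $D$ and the initial entropy is $O(N)$. Since $\psi^*/T=(1+o(1))\sigma_d/(\pi_k|\Lambda|)$, we obtain
\[
\frac{N_k(tT)}{|\Lambda|}-\pi_k\int_0^tP(\hat\rho(\omega_{sT}))\,ds\longrightarrow0
\]
in $dt\otimes\PP$-measure on bounded time intervals. The first term is nondecreasing in $t$, the second is uniformly Lipschitz, and both vanish at $t=0$. So the convergence is locally uniform in $t$, in probability.

Summing over $k$, we see that the processes $t\mapsto\hat\rho(\omega_{tT})$ are tight for locally uniform convergence, and that all their limits solve \eqref{e:ode}. The theorem follows from the uniqueness of the solution.
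\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:one}]
By Theorem~\ref{t:main}, the empirical measure of the pairs $(\tau_i/T,\kappa_i)$ converges in probability to the probability measure with density $-\pi_k\rho'(t)/\rho_0$. These pairs are exchangeable. So any fixed number of them converge in law to independent samples of that measure.
\end{proof}

\subsection{Poisson statistics of the exits}

\begin{proof}[Proof of Theorem~\ref{t:poisson}]
Fix $u>0$, and let $t_1=sT$ and $t_2=t_1+u/\Cp$. A superscript $(k)$ indicates the hole to which a function refers. We first show that
\begin{equation}\label{e:short}
\Cp\int_{t_1}^{t_2}\langle\omega_t,\eta^{(k)}_\delta\rangle\,dt-u\,\sigma_dP(\rho(s))\longrightarrow0\quad\text{in probability.}
\end{equation}
Split $[0,(t_0+1)T]$ along a grid of mesh $u/\Cp$ with an arbitrary offset. This gives $O(|\Lambda|)$ intervals. Let $\Theta$ be the union of those on which the time average of $\pm(\langle\omega_t,\eta_\delta^{(k)}\rangle-\sigma_dP(\hat\rho))$ exceeds a given $\gamma>0$. Propositions~\ref{p:fisher} and~\ref{p:flux} force $\E|\Theta|/T\to0$, uniformly in the offset. Averaging over the offset and using Theorem~\ref{t:main} gives \eqref{e:short}.

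Let $\lambda_1,\dots,\lambda_J\in[0,1)$ and $\varphi=\sum_k\lambda_k\psi^{(k)}/\psi^{*(k)}$. Then $0\le\varphi\le\max_k\lambda_k$ on $D$, and $\varphi=\lambda_k$ on the surface of the $k$-th hole. So the process
\[
Y_t=\prod_k(1-\lambda_k)^{N_k(t)-N_k(t_1)}\prod_{x\in\omega_t}(1-\varphi(x)),\qquad t\ge t_1,
\]
is continuous. By It\^o's formula, $Y_t\exp\int_{t_1}^tq$ is a local martingale, where
\[
q=\sum_i\frac{\Delta\varphi(x_i)-\nabla_iH\cdot\nabla\varphi(x_i)}{1-\varphi(x_i)} .
\]
On the support of $\eta_\delta^{(k)}$ we have $\varphi=o(1)$. By \eqref{e:errA}, $q/\Cp$ therefore differs from the nonnegative function $\sigma_d^{-1}\sum_k\lambda_k\pi_k\langle\omega,\eta^{(k)}_\delta\rangle$ by $o(1)$ in $L^1(\bar\nu)$. Let $a=uP(\rho(s))\sum_k\lambda_k\pi_k$. By \eqref{e:short}, $\int_{t_1}^{t_2}q-a\to0$ in probability. Moreover, with probability tending to $1$, $|\int_{t_1}^tq|<a+1$ for all $t\in[t_1,t_2]$.

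Stop the local martingale when $|\int_{t_1}^t q|$ reaches $a+1$, which makes it bounded. By \eqref{e:ball}, with probability tending to $1$ no particle lies in the support of $\varphi$ at time $t_1$ or at time $t_2$. Optional stopping now gives
\[
\E\Big[\prod_k(1-\lambda_k)^{N_k(t_2)-N_k(t_1)}\,\Big|\,s,\ (X_t)_{t\le t_1}\Big]-e^{-a}\longrightarrow0\quad\text{in }L^1 .
\]
Shifting $t_1$ by $O(1/\Cp)$ changes the law of $s$ by $o(1)$ in total variation. We can thus apply this identity successively to consecutive intervals. Given $s$, the numbers of exits in these intervals converge to independent Poisson variables with the stated means, which proves the theorem.
\end{proof}

\appendix

\section{Equilibrium properties of the fluid}\label{a:eq}

\begin{proof}[Proof of Proposition~\ref{p:P}]
Tile a large parallelepiped $O$ by cubes $Q$ of side $\ell$, up to a remainder near $\partial O$. Since $\Phi$ is bounded and has finite range,
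\[
\Big|\frac{\log\Xi_O}{|O|}-\frac{\log\Xi_Q}{|Q|}\Big|\le \frac{C}{\ell}+o(1)\qquad\text{as }|O|\to\infty .
\]
Hence $p$ exists and is independent of the shape. By \eqref{e:w} and \eqref{e:gnz}, both $p(z)$ and $\E n/|O|$ lie in $[cz,Cz]$, where $n=n(O)$ and $\E$ refers to the Gibbs state in $O$. So do the slopes of $u\mapsto p(e^u)$ at $\log z$.

For strict convexity we use Ginibre's bound on the variance \cite{Gi}. Let $X=n-z\int_Ow(x,\omega)dx$. By \eqref{e:gnz},
\[
\E[XF]=z\,\E\int_Ow(x,\omega)\big(F(\omega\cup x)-F(\omega)\big)dx .
\]
Taking $F=1$, $F=n$ and $F=X$ gives $\E X=0$, $\E[Xn]=\E n$ and $\E X^2\le(1+Cz)\E n$. Hence $\operatorname{Var}n\ge\E n/(1+Cz)\ge cz|O|/(1+Cz)$. This variance is the second derivative of $\log\Xi_O$ in $\log z$, so the limit is strictly convex. The remaining claims follow.
\end{proof}

\begin{lem}\label{l:cube}
Fix $z>0$, and let $Q$ be a cube of side $\ell\to\infty$. The following holds uniformly over all Gibbs states of activity $z$ in open sets containing $Q$. The distance from $\E n(Q)/|Q|$ to the subdifferential of $u\mapsto p(e^u)$ at $\log z$ tends to $0$, and
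\[
\frac1{|Q|}\,\E\Big[n(Q)\,\Id+\int_QS_y\,dy\Big]\longrightarrow p(z)\,\Id .
\]
\end{lem}

\begin{proof}
Let $\mu$ be the Gibbs state in $Q$. By the DLR equations and (S), the law of $\omega\cap Q$ has density at most $e^{C\ell^{d-1}}$ with respect to $\mu$. By Jensen's inequality,
\[
\E F(\omega\cap Q)\le C\ell^{d-1}+\log\E_\mu e^F .
\]
For $F=un$ this gives $u\,\E n(Q)/|Q|\le p(ze^u)-p(z)+o(1)$ for each $u\in\R$, which is the first claim.

Next let $B=\Id+tA$ and $F=n\log\det B+H(\omega)-H(B\omega)$. A change of variables gives $\E_\mu e^F=\Xi_{BQ}/\Xi_Q$, whose logarithm is $|Q|((\det B-1)p(z)+o(1))$. We expand $F$ with \eqref{e:tay} and the identity $H(B\omega)=\det B\int\Phi(B\theta_y\omega)dy$. The particle density is at most $Cz$, so the points $y$ within distance $1$ of $\partial Q$ contribute $o(|Q|)$. We obtain
\[
\frac t{|Q|}\,\E\Big[n(Q)\tr A+\int_QS_y:A\,dy\Big]\le t\,p(z)\tr A+Ct^2+o(1).
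\]
Let $\ell\to\infty$, then $t\to0$ with either sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:W}]
Consider a Gibbs state in $O=\{x\cdot e>0\}$, $|e|=1$, which is invariant along the wall. Then $z\,\E w(x,\omega)$ has a constant value $p_*$ on $\partial O$. Let $v(x)=v_0(x/\ell)e$, where $v_0\in C_c^\infty(\R^d)$ and $\int_{\partial O}v_0=1$. By \eqref{e:gnz} and the divergence theorem,
\[
\E\sum_i\big(\dv v(x_i)-\nabla_iH\cdot v(x_i)\big)=z\,\E\int_O\dv_x(wv)\,dx=-p_*\,\ell^{d-1}.
\]
We evaluate the left-hand side with \eqref{e:vir}. Tile $O$ by cubes of side $\ell_1$, with $1\ll\ell_1\ll\ell$. Freeze $\nabla v$ on each cube and apply Lemma~\ref{l:cube}. The result is $p(z)\int_O\dv v+o(\ell^{d-1})=-(p(z)+o(1))\ell^{d-1}$. Hence $p_*=p(z)$.

Suppose now that $w$ is nondecreasing in $\omega$. We use the comparison theorem of \cite{GK}: two finite-volume Gibbs laws are stochastically ordered if their conditional intensities are ordered whenever the configurations are ordered. Thus the DLR kernels are increasing in the boundary condition, and are dominated by the Poisson process of intensity $z\sup w$. Apply the kernels of an increasing sequence of bounded sets exhausting $O$ to this Poisson process, and to the empty configuration. The two sequences are monotone, and converge to a maximal and a minimal Gibbs state. Being unique, these states are invariant along the wall, so both satisfy $z\,\E w(0,\omega)=p(z)$. Since $w(0,\cdot)$ is nondecreasing, so does every Gibbs state.
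\end{proof}

\section{Proof of Proposition~\ref{p:fisher}}\label{a:fk}

For a bounded measurable function $V$ of the configuration, let
\[
\lambda(V)=\sup_\nu\Big(\int V\,d\nu-I(\nu)\Big),\qquad P_t^VG(\omega)=\E_\omega\big[e^{\int_0^tV(\omega_u)du}G(\omega_t)\big],
\]
where the supremum is over probability measures. The process with removals is not reversible. The next lemma shows that the usual Feynman--Kac bound survives, with a loss of the order of the capacity.

\begin{lem}\label{l:fk}
For bounded measurable $G$, $\|P_t^VG\|_{L^2(m)}\le e^{(\lambda(V)+C\eps^{d-2})t}\|G\|_{L^2(m)}$.
\end{lem}

\begin{proof}
For $q>\sup V$, let $U=\int_0^\infty e^{-qt}P^V_tG\,dt$. Extend $U$ to configurations in $\overline\Lambda$ by ignoring the points in the holes. Let $U_n$ be its $n$-point part, and let $\mathcal K_n\subset\overline\Lambda{}^n$ be the set where some point lies in a hole. We claim that $U_n$ is a quasi-continuous element of $H^1(\Lambda^n)$, and that
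\begin{equation}\label{e:weak}
\int_{\Lambda^n}\big(\nabla U_n\cdot\nabla v+(q-V)U_nv-Gv\big)e^{-H}dx=0
\end{equation}
for all $v\in H^1(\Lambda^n)$ vanishing on $\mathcal K_n$.

This is clear for $n=0$, and we proceed by induction. The function
\[
\widetilde U=-\sum_{\emptyset\ne E\subset\{1,\dots,n\}}(-1)^{|E|}\,U(\{x_i:i\notin E\})
\]
is quasi-continuous and lies in $H^1(\Lambda^n)$. It equals $U_n$ on $\mathcal K_n$, because the terms of the full alternating sum then cancel in pairs. Until the first removal, the particles follow the diffusion with Dirichlet form $\int_{\Lambda^n}|\nabla u|^2e^{-H}$. By the strong Markov property, $U_n$ is the probabilistic solution of the Dirichlet problem for this form, with killing rate $q-V$, source $G$, and data $\widetilde U$ on $\mathcal K_n$. This solution is the variational one \cite[Sections~4.3, 4.4 and~6.1]{FOT}, which is the claim.

Take $v=U_n\prod_i\alpha(x_i)$ in \eqref{e:weak}, and sum over $n\le N$ with the weights of $m$:
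\begin{multline*}
\int\big((q-V)U^2+|\nabla U|^2-GU\big)dm\\
=-\frac\zeta2\int_{\{n<N\}}\int_Dw(x,\omega)\,\nabla_x\big[U(\omega\cup x)^2\big]\cdot\nabla\alpha(x)\,dx\,dm .
\end{multline*}
The function $x\mapsto U(\omega\cup x)^2$ is nonnegative and equals $U(\omega)^2$ on the holes. Integrate by parts in $x$. By \eqref{e:alpha}, the bulk term is nonpositive, the wall term vanishes, and the holes contribute at most $C\eps^{d-2}\|U\|^2_{L^2(m)}$. Since $\int(VU^2-|\nabla U|^2)dm\le\lambda(V)\|U\|_{L^2(m)}^2$, we get
\[
\big(q-\lambda(V)-C\eps^{d-2}\big)\|U\|_{L^2(m)}\le\|G\|_{L^2(m)} .
\]
Write $U=R_qG$. Almost surely no particle is removed at a given time. So for continuous $G$, the map $t\mapsto P_t^VG(\omega)$ is continuous, and the Post--Widder formula gives $P_t^VG=\lim_j(\frac jtR_{j/t})^jG$ pointwise. This proves the lemma for continuous $G$. The inequality is stable under bounded pointwise limits, so it holds for all bounded measurable $G$.
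\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fisher}]
We first bound the entropy of the initial law relative to $m$. The normalizing constant of $m$ is at most $e^{C|\Lambda|}$. Also $|H|\le C|\Lambda|$, $N!/|D|^N\le C^N$, and $\log(1/\zeta)\le\log(e+\eps)$. The mean of $\alpha^{-1/2}$ over $D$ is bounded, so the entropy inequality gives $\E\sum_i\log(1/\alpha(X_0^i))\le CN$. Altogether, the entropy is at most $C|\Lambda|\log(e+\eps)$.

Let $V$ be bounded with $\lambda(V)=0$, and note that $\lambda(0)=0$. Consider a deterministic union $\Theta'$ of the intervals. Applying Lemma~\ref{l:fk} on each interval, with potential $V$ or $0$, gives
\[
\E_m\exp\int_{\Theta'}V(\omega_u)\,du\le e^{C\eps^{d-2}tT}\le e^{C|\Lambda|}.
\]
There are at most $2^{C_1|\Lambda|}$ such unions. So the same bound, with a larger $C$, holds for the maximum over $\Theta'$. The entropy inequality on path space now yields
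\[
\E\int_\Theta V(\omega_u)\,du\le C|\Lambda|\log(e+\eps).
\]
Divide by $\E|\Theta|\ge\gamma T$, and use $\lambda(V+a)=\lambda(V)+a$ for constants $a$. For every bounded measurable $V$,
\[
\int V\,d\nu-\lambda(V)\le C\eps^{d-2}\log(e+\eps).
\]
Taking for $V$ a large multiple of the indicator of an $m$-null set shows that $\nu\ll m$. The functional $I$ is convex and lower semicontinuous on the probability densities in $L^1(m)$. By the Fenchel--Moreau theorem, $I(\nu)$ is the supremum of the left-hand side over $V$. This proves \eqref{e:I}.
\end{proof}

\end{document}
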